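\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{standing}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Maj}{MAJ}

\title{Convergence Time and the Complexity of Predicting the Winner\\ in a Networked Bivirus Epidemic Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two competing viruses spread over a network of $n$ populations. Monotone systems theory shows that the epidemic typically settles at an equilibrium. It does not say how long this takes, or whether the surviving virus can be predicted efficiently. This paper answers both questions. First, we prove a quantitative counterpart of Hirsch's generic convergence theorem. In any bounded $N$-dimensional cooperative system that increases uniformly with a scalar parameter, the trajectory from a given state settles within time of order $N/\gamma$, up to a logarithm, for all parameter values outside a set of measure $\gamma$. This order is optimal, and irreducibility is not needed. We deduce that every bivirus network converges in polynomial time, with high probability, after a small random perturbation of one scalar parameter. Next, we consider deciding which virus wins, given that the answer is unchanged by perturbations of size $\sigma$ in that parameter. This can be done in time polynomial in the input length and $1/\sigma$, but the problem is PSPACE-complete when $\sigma$ is written in binary. Hardness holds with bounded rates, on open sets of parameters, and on balls of initial states of fixed radius. Thus a random rate makes the epidemic predictable, whereas a random perturbation of the initial state does not.
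\end{abstract}

\section{Introduction}

Models of competing contagions describe rival strains of a pathogen, as well as rival products and opinions. The main question asked of such a model is which competitor survives. A usable answer must be obtainable from the network and the initial state with reasonable effort, and must describe a state that is reached in reasonable time.

For one virus in the Susceptible--Infected--Susceptible (SIS) framework, one eigenvalue decides survival \cite{LY}. This paper concerns the bivirus model, in which two mutually exclusive SIS viruses spread over the same nodes along possibly different edges \cite{Prakash,SS,Liu}. Ye, Anderson and Liu \cite{YAL} placed this model within monotone systems theory. They showed that, for generic parameters, almost every trajectory converges to an equilibrium. They also gave an example in which the winner depends on the initial state, and proposed simulation as a means of locating the attracting equilibria. Related work treats convergence and coexistence \cite{Doshi,Janson}, counts equilibria \cite{AY}, and constructs networks of any size on which either virus can win \cite{Outcomes}. To our knowledge, no general bound on the convergence time is known, nor any general method of identifying the winner with a guaranteed running time.

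The underlying theory has the same gap. Hirsch's theorem \cite{Hirsch} and its refinements \cite{Smith,EHS} show that typical bounded trajectories of irreducible cooperative systems approach equilibria, but they give no bound on the time required. Indeed, transients in cooperative rings of neurons can last exponentially long in the size of the ring \cite{HK}. As for complexity, continuous-time Hopfield networks with weights of both signs can simulate space-bounded computation \cite{SO}, and some stochastic models of evolution on graphs are PSPACE-hard to analyze \cite{ICN}. These results do not cover cooperative flows, which have no attracting periodic orbit that could serve as a clock.

Our contributions are as follows.
\begin{enumerate}
\item We prove a generic convergence theorem with an explicit time bound for general cooperative systems (Theorem~\ref{thm:general}). Genericity refers to one scalar parameter, and the initial state is arbitrary. The bound is optimal up to a logarithm.
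\item We prove that every bivirus network converges in polynomial time for most values of a parameter that shifts the recovery rates in favor of one virus (Theorem~\ref{thm:time}). The limit and the set of surviving viruses can then be computed in polynomial time.
\item We give a deterministic algorithm that finds the winner whenever it wins with a margin $\sigma$ in that parameter. It uses time polynomial in $1/\sigma$ and space polynomial in $\log(1/\sigma)$ (Theorem~\ref{thm:algorithm}).
\item We prove that finding the winner is PSPACE-complete (Theorem~\ref{thm:hard}). Unless $\mathrm P=\mathrm{PSPACE}$, no criterion that can be evaluated in polynomial time identifies the winner on all networks, even if sets of parameters and initial states of measure zero are disregarded.
\end{enumerate}

Section~\ref{sec:prelim} introduces the model. Section~\ref{sec:main} states the results and Section~\ref{sec:conclusions} concludes. The proofs are in two appendices.

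\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and related}

Inequalities, absolute values, logarithms and upper and lower limits of vectors are taken entrywise. We write $x\gg0$ if all entries of $x$ are positive. The vector of ones is $\one$, the maximum norm is $\|\cdot\|$, and $|E|$ is the Lebesgue measure of a set $E\subset\R$.

A matrix is Metzler if its off-diagonal entries are nonnegative. A linear system with a time-varying Metzler matrix has a nonnegative transition matrix. We write $s(A)$ for the largest real part of an eigenvalue of $A$. On Metzler matrices, $s$ is nondecreasing in every entry. If $A$ is also irreducible, then $s(A)$ is an eigenvalue with a positive eigenvector, called the Perron vector.

\subsection{The bivirus equations}

Let $x^k_i$ be the fraction of population $i$ infected by virus $k\in\{1,2\}$, and let $z=\one-x^1-x^2$ be the vector of susceptible fractions. The diagonal matrices $D^k$ contain the recovery rates and the matrices $B^k$ contain the infection rates. We study
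\begin{equation}\label{eq:bivirus}
\begin{aligned}
\dot x^1&=-D^1_\theta x^1+\diag(z)B^1x^1,&\qquad D^1_\theta&=(1-\theta)D^1,\\
\dot x^2&=-D^2_\theta x^2+\diag(z)B^2x^2,& D^2_\theta&=(1+\theta)D^2,
\end{aligned}
\end{equation}
where $\theta\in[-\frac12,\frac12]$. The value $\theta=0$ gives the nominal model of \cite{Liu,YAL}, and increasing $\theta$ favors virus~1. States with $x^1,x^2,z\ge0$ are called \emph{physical}. They form a forward invariant set \cite{Liu}. We write $x(t,\theta)$ for the solution from a physical state $x(0)$ that does not depend on $\theta$.

\begin{standing}
The matrices $B^1,B^2$ are nonnegative and irreducible. The integers $\Lambda,b\ge1$ are such that the diagonal entries of $D^k$ lie in $[1,\Lambda]$, the row sums of $B^k$ are at most $\Lambda$, the nonzero entries of $B^k$ are at least $2^{-b}$, and $\|x^k(0)\|\ge2^{-b}$, for $k=1,2$.
\end{standing}

After a choice of time unit, every irreducible network with positive recovery rates and both viruses present satisfies this for some $\Lambda$ and $b$. For rational data, $b$ can be taken to be at most the input length.

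Put $\rho_k(\theta)=s(-D^k_\theta+B^k)$. Suppose virus $k$ is alone. If $\rho_k(\theta)>0$, there is an equilibrium $\bar x^k(\theta)\gg0$ that is asymptotically stable and attracts every nonzero state. Otherwise the virus dies out, and we put $\bar x^k(\theta)=0$ \cite{LY}. We say that \emph{virus 1 wins} if $x(t,\theta)\to(\bar x^1(\theta),0)$ and $\bar x^1(\theta)\ne0$, and similarly for virus~2.

\subsection{Monotone systems theory}

\begin{definition}\label{def:family}
Let $O\subset\R^N$ be open, let $\Theta$ be a compact interval, and let $F:O\times\Theta\to\R^N$ be $C^1$. Suppose that $\dot y=F(y,\theta)$ has a forward flow $\phi^\theta_t$ on $O$. We call this an \emph{increasing cooperative family} if
\begin{enumerate}
\item $\partial_yF$ is Metzler and $\partial_\theta F\ge\one$ everywhere;
\item $y\le y'$ and $\theta\le\theta'$ imply $\phi_t^\theta(y)\le\phi_t^{\theta'}(y')$ for all $t\ge0$.
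\end{enumerate}
\end{definition}

If $O$ is convex, the second condition follows from the first by the Kamke--M\"uller comparison theorem \cite[Chapter 3]{Smith}. The simplest example is $\dot y=f(y)+\theta\one$ with $f$ cooperative.

In the \emph{order coordinates} $(x^1,-x^2)$, the Jacobian of \eqref{eq:bivirus} is Metzler at every physical state \cite{YAL}, and the derivative of the vector field in $\theta$ is nonnegative. We write $\preceq$ for the entrywise order in these coordinates. The physical states form a convex set, so solutions are $\preceq$-nondecreasing in the initial state and in $\theta$. For $t>0$ we have $x^1,x^2,z\gg0$ \cite{YAL}. On this open set, \eqref{eq:bivirus} is an increasing cooperative family in the \emph{logarithmic coordinates}
\begin{equation}\label{eq:log}
y=(\log x^1,\,-\log x^2),
\end{equation}
because the entries of $\partial_\theta F$ are then the nominal recovery rates.

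\section{Main results}\label{sec:main}

Theorems~\ref{thm:general}, \ref{thm:time} and~\ref{thm:algorithm} are proved in Appendix~\ref{app:A}. The hardness results are proved in Appendix~\ref{app:B}.

\subsection{General result on convergence time}

\begin{theorem}\label{thm:general}
Let $y(t,\theta)$ solve an increasing cooperative family in $\R^N$, with $y(0,\theta)$ constant in $\theta$, or more generally $C^1$ and nondecreasing in $\theta$. Suppose that these solutions satisfy $\|\dot y\|\le M$ and remain in a compact subset of $O$ contained in a cube of side $H$. Then the following hold.
\begin{enumerate}
\item For all but countably many $\theta$, the solution converges to an equilibrium $y^\infty(\theta)$.
\item Let $\gamma>0$ and $0<\varepsilon\le H$. For all $\theta$ outside a set of measure at most $\gamma$,
\[
\|y(t,\theta)-y^\infty(\theta)\|\le\varepsilon\qquad\text{for all}\quad t\ge\frac{4NH}{\gamma}\log\Big(1+\frac{8MNH}{\gamma\varepsilon}\Big).
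\]
\item For all $\theta$ outside a set of measure at most $\gamma$, every eigenvalue of the Jacobian at $y^\infty(\theta)$ has real part at most $-\gamma/(2NH)$.
\end{enumerate}
\end{theorem}

The bound involves no Lipschitz constant, no measure of irreducibility and no information about the equilibria. The reason is that the velocity $\dot y$ and the sensitivity $\partial_\theta y$ are transported by the same nonnegative transition matrix, and the sensitivity also has a positive source. A trajectory that keeps moving is therefore very sensitive to $\theta$. But a bounded monotone function of $\theta$ has a large derivative only on a small set. A related device, which bounds a time derivative through a scaling parameter, was used for homogeneous evolution equations by B\'enilan and Crandall \cite{BC}.

\begin{remark}
The factor $N/\gamma$ is optimal. Let $g$ be smooth, odd and nondecreasing, with $g=0$ on $[-1,1]$ and $g(2)=1$. For $\theta\in[0,1]$ take $\dot y_i=\theta-\theta_i-g(y_i)$ and $y(0)=0$, where $\theta_i=(i-\frac12)/N$. Here $H=4$ and $M=1$. Let $\gamma\le\frac12$. If $0<|\theta-\theta_i|\le\gamma/N$, then $|y_i^\infty|\ge1$, whereas $|y_i|\le\frac12$ until time $N/(2\gamma)$. These parameter values have total measure $2\gamma$.
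\end{remark}

\subsection{Convergence time of the bivirus system}

Theorem~\ref{thm:general} does not apply directly to \eqref{eq:bivirus}, since the coordinates \eqref{eq:log} are unbounded when a virus dies out. A virus might also become extremely rare and return much later. We show that for most $\theta$ there is a level below which no return is possible. This gives the following result.

\begin{theorem}\label{thm:time}
There is a universal polynomial $p$ with the following property. Take any network and initial state satisfying the Standing Assumption, and let $\gamma,\varepsilon\in(0,\frac12)$. For all $\theta\in[-\frac12,\frac12]$ outside a set of measure at most $\gamma$, the solution converges to an equilibrium $x^\infty(\theta)$, and
\[
\|x(t,\theta)-x^\infty(\theta)\|\le\varepsilon\qquad\text{for all}\quad t\ge p\big(n,b,\Lambda,1/\gamma,\log(1/\varepsilon)\big).
\]
Moreover, every nonzero entry of $x^\infty(\theta)$ is at least $\exp(-p(n,b,\Lambda,1/\gamma,1))$.
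\end{theorem}

The exceptional set may depend on the initial state. If $\theta$ is uniform on $[-\sigma,\sigma]$, it is avoided with probability at least $1-\gamma/(2\sigma)$. The theorem is thus a smoothed bound in the spirit of \cite{ST}, with only one random number.

The vector field is quadratic, so Taylor's method computes $x(T,\theta)$ to accuracy $\varepsilon$ using $O(\Lambda T)$ steps, with order and precision $O(\Lambda T+\log(n/\varepsilon))$. For the parameters covered by the theorem, the limit can therefore be approximated in polynomial time. By the last assertion, the same computation decides exactly which viruses survive.

\subsection{Complexity of identifying the winner}

\begin{definition}
An instance of \textsc{Winner} consists of rational $D^k$, $B^k$ and $x(0)$ satisfying the Standing Assumption, the integer $\Lambda$ in unary, and a rational margin $\sigma\in(0,\frac12]$. Rational numbers are written in binary. It is promised that one and the same virus wins for every $\theta\in[-\sigma,\sigma]$. The task is to name it.
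\end{definition}

\begin{theorem}\label{thm:algorithm}
A deterministic algorithm solves instances of \textsc{Winner} of length $L$ in time polynomial in $L$ and $1/\sigma$, and in space polynomial in $L$.
\end{theorem}

\begin{theorem}\label{thm:hard}
\textsc{Winner} is PSPACE-complete. There are absolute constants $\Lambda_0$ and $\mu>0$ such that it remains PSPACE-hard on instances with the following properties.
\begin{enumerate}
\item $\Lambda\le\Lambda_0$, and all entries of $B^1$ and $B^2$ are positive.
\item The same virus wins if $x(0)$ is replaced by any physical state within distance $\mu$, and at the same time each rate is multiplied by its own arbitrary factor in $[1-\sigma,1+\sigma]$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:slow}
There is $c>0$ such that, for arbitrarily large $n$, there are $n$-node instances with these two properties in which all the perturbed trajectories stay at distance at least $1/4$ from their limits until time $e^{cn}$.
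\end{corollary}

The hard instances fill open sets of parameters and initial states, so the genericity used in \cite{YAL,Hirsch} does not exclude them. One may even perturb every initial infection level by a fixed amount. Their margin $\sigma$ is exponentially small in $n$. By Theorem~\ref{thm:time}, this is unavoidable for any instance with $b$ and $\Lambda$ polynomial in $n$ that is so slow.

\section{Conclusions}\label{sec:conclusions}

We have shown that generic convergence in cooperative systems is fast when genericity is taken in a monotone parameter. For the bivirus model, simulation therefore identifies the surviving viruses in polynomial time for most values of that parameter. Without the perturbation, identifying the winner is PSPACE-complete. We have not optimized the polynomial in Theorem~\ref{thm:time}. Our hard networks have nonsymmetric infection matrices, and we leave open the complexity for symmetric ones. We also leave open whether the running time in Theorem~\ref{thm:algorithm} can be made polynomial in $\log\Lambda$.

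\appendix

\section{Proofs of the convergence and algorithmic results}\label{app:A}

\subsection{Proof of Theorem~\ref{thm:general}}

The next two lemmas hold for any increasing cooperative family with $y(0,\theta)$ nondecreasing and $C^1$. The solutions need not be bounded. The first lemma says that most trajectories are slow at some time.

\begin{lemma}\label{lem:slow}
Let $Q$ be a closed cube of side $H$, and let $h,M,T>0$. Let $E$ be the set of $\theta$ such that $y(t,\theta)\in Q$ and $h<\|\dot y(t,\theta)\|\le M$ for all $t\in[0,T]$. Then
\[
|E|\le\frac{2NH}{T}\log\Big(1+\frac Mh\Big).
\]
\end{lemma}

\begin{proof}
Put $v=\dot y$, $w=\partial_\theta y$ and $W=\one^\top w$. With $J(t)=\partial_yF(y(t,\theta),\theta)$,
\begin{equation}\label{eq:variational}
\dot v=Jv,\qquad \dot w=Jw+\partial_\theta F,\qquad w(0)\ge0.
\end{equation}
The transition matrix $\Phi$ of $J$ is nonnegative. Hence, for $u\le t$,
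\[
|v(t)|\le\|v(u)\|\,\Phi(t,u)\one,\qquad w(t)\ge\int_0^t\Phi(t,u)\one\,du .
\]
Fix $\theta\in E$ and let $G(t)=\int_0^t\|v(u)\|^{-1}du$. The two inequalities give $w(t)\ge G(t)|v(t)|$. Therefore $W\ge G\|v\|=G/\dot G$, and
\[
\int_{T/2}^T\frac{dt}{W}\le\log\frac{G(T)}{G(T/2)}\le\log\Big(1+\frac Mh\Big).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(T/2)^2\le\log\Big(1+\frac Mh\Big)\int_{T/2}^TW(t,\theta)\,dt .
\end{equation}
For fixed $t\le T$, each $y_i(t,\cdot)$ is nondecreasing and maps $E$ into an interval of length $H$. Thus $\int_EW(t,\theta)\,d\theta\le NH$. Integrating \eqref{eq:CS} over $E$ proves the lemma.
\end{proof}

The second lemma says that a trajectory which is slow once is trapped forever. Let $y^-(\theta)$ and $y^+(\theta)$ be the lower and upper limits of $y(t,\theta)$ as $t\to\infty$, possibly infinite. Both are nondecreasing in $\theta$.

\begin{lemma}\label{lem:trap}
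If $\|\dot y(t_0,\theta)\|\le h$ and $\theta\pm h\in\Theta$, then $y^+(\theta-h)\le y(t,\theta)\le y^-(\theta+h)$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Let $u(t)=\phi_{t-t_0}^{\theta+h}(y(t_0,\theta))$. Then $\dot u(t_0)\ge\dot y(t_0,\theta)+h\one\ge0$. By the first equation of \eqref{eq:variational} along $u$, we have $\dot u\ge0$ at all later times. So for $t_0\le t\le t'$,
\[
y(t,\theta)\le u(t)\le u(t')\le y(t',\theta+h).
\]
Let $t'\to\infty$. The other bound is symmetric.
\end{proof}

\emph{Item 1.} Let $\theta'<\theta''$ and $h=(\theta''-\theta')/3$. By Lemma~\ref{lem:slow} with $T$ large, some $\theta\in[\theta'+h,\theta''-h]$ has a time at which $\|\dot y\|\le h$. Lemma~\ref{lem:trap} gives $y^+(\theta')\le y^-(\theta'')$. For each $i$, the open intervals $(y_i^-(\theta),y_i^+(\theta))$ are therefore pairwise disjoint, and only countably many are nonempty. For all other $\theta$ the solution has a limit in $O$, which must be an equilibrium.

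\emph{Item 2.} Take $h=\gamma\varepsilon/(8NH)$ and let $T$ be the stated time. Outside a set of measure $\gamma/2$, Lemma~\ref{lem:slow} gives a time $t_0\le T$ at which $\|\dot y\|\le h$. Discard also the $\theta$ within $h$ of an endpoint of $\Theta$. By Lemma~\ref{lem:trap}, the solution lies between $y^-(\theta-h)$ and $y^-(\theta+h)$ from time $T$ on. Monotonicity gives
\begin{equation}\label{eq:width}
\int\one^\top\big(y^-(\theta+h)-y^-(\theta-h)\big)\,d\theta\le2hNH .
\end{equation}
So the integrand exceeds $\varepsilon$ on a set of measure at most $2hNH/\varepsilon=\gamma/4$. The total measure discarded is at most $\gamma/2+2h+\gamma/4\le\gamma$.

\emph{Item 3.} Let $Z=\liminf_{T\to\infty}\big(W(T)+T^{-1}\int_0^TW\,dt\big)$. Fatou's lemma gives $\int Z\,d\theta\le2NH$, so $Z\le2NH/\gamma$ outside a set of measure $\gamma$. Take such a $\theta$ at which the solution converges, so that $J(t)\to J^\infty$. Average the inequality $\dot w\ge Jw+\one$ over $[0,T]$, along a sequence of $T$ that realizes $Z$. A limit point $\bar w$ of the averages of $w$ satisfies $J^\infty\bar w\le-\one$ and $0\le\bar w\le Z\one$. Since $J^\infty$ is Metzler, $\bar w\gg0$. Now $J^\infty\bar w\le-\bar w/Z$ gives $s(J^\infty)\le-1/Z$. \qed

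\subsection{Proof of Theorem~\ref{thm:time}}

Put $\kappa=e^{-3\Lambda}(10\cdot2^b\Lambda n)^{-n}$. We use throughout that $\|x^k\|$ grows at exponential rate at most $\Lambda$ and decays at rate at most $2\Lambda$.

\begin{lemma}\label{lem:harnack}
Every physical solution of \eqref{eq:bivirus} has the following properties.
\begin{enumerate}
\item $z(t)\ge\one/(10\Lambda)$ for $t\ge1$, and $x^k(t)\ge\kappa\|x^k(t)\|\one$ for $t\ge2$.
\item Let $\bar z\in[1/(10\Lambda),1]^n$ and $\lambda=s(-D^k_\theta+\diag(\bar z)B^k)$. If $\|z-\bar z\|\le\nu$ on $[t_0,t]$, where $t_0\ge2$, then
\[
\kappa\, e^{(\lambda-25\Lambda^2\nu)(t-t_0)}\|x^k(t_0)\|\le\|x^k(t)\|\le\kappa^{-1}e^{(\lambda+25\Lambda^2\nu)(t-t_0)}\|x^k(t_0)\| .
\]
The upper bound needs only $z\le\bar z+\nu\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound follows from $\dot z_i\ge\frac12(1-z_i)-2\Lambda z_i$. For $t\ge1$ it gives
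\[
x^k(t+1)\ge e^{-2\Lambda}\exp\big(B^k/(10\Lambda)\big)\,x^k(t).
\]
By irreducibility, each entry of this matrix exponential is at least $(10\cdot2^b\Lambda n)^{-n}$. Since $\|x^k(t+1)\|\le e^\Lambda\|x^k(t)\|$, Item~1 follows.

Let $\varphi$ be the Perron vector for $\lambda$, with $\|\varphi\|=1$. The same argument applied to $e^{\lambda t}\varphi$ gives $\varphi\ge\kappa\one$. Hence
\[
\kappa\|x^k(t_0)\|\varphi\le x^k(t_0)\le\kappa^{-1}\|x^k(t_0)\|\varphi .
\]
Also $\diag(\bar z)B^k\varphi=(D^k_\theta+\lambda I)\varphi\le\frac52\Lambda\varphi$, so $B^k\varphi\le25\Lambda^2\varphi$. The functions $e^{(\lambda\pm25\Lambda^2\nu)t}\varphi$ are therefore a supersolution and a subsolution of the equation for $x^k$, viewed as a linear equation with $z(t)$ given.
\end{proof}

In particular, the speed in the coordinates \eqref{eq:log} is at most $M=3\Lambda/\kappa$ for $t\ge2$. Below, \emph{polynomial} means bounded by a universal polynomial in $n,b,\Lambda,1/\gamma$ and $\log(1/\varepsilon)$. All the times $T_j$ and all the numbers $\log(1/\eta_j)$ will be polynomial and independent of $\theta$. We discard parameter sets of total measure $O(\gamma)$, which suffices after rescaling $\gamma$. Put $\nu=\gamma/(50\Lambda^2)$ and $\varepsilon_1=\min(\varepsilon,\nu)/3$.

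\medskip\noindent\emph{Step 1: avoiding the thresholds.} Define the invasion exponents
\[
\lambda_k(\theta)=s\big(-D^k_\theta+\diag(\one-\bar x^{3-k}(\theta))B^k\big).
\]
The vector $\bar x^1$ is nondecreasing in $\theta$, the vector $\bar x^2$ is nonincreasing, and $D^k\ge I$. So each of $\rho_1,\lambda_1,-\rho_2,-\lambda_2$ increases with slope at least $1$. Discard the $\theta$ at which one of them has modulus less than $\gamma$. They have measure at most $8\gamma$.

Call virus $k$ supercritical if $\rho_k\ge\gamma$, and subcritical otherwise. By Lemma~\ref{lem:harnack} with $\bar z=\one$, a subcritical virus satisfies
\begin{equation}\label{eq:subcritical}
\|x^k(t)\|\le\kappa^{-1}e^{-\gamma(t-2)/2}.
\end{equation}
If both viruses are subcritical, we are done. Assume that at least one is supercritical.

\medskip\noindent\emph{Step 2: some virus stays present.} Choose $T_0\ge2$ so that the right side of \eqref{eq:subcritical} is at most $\nu/2$ for $t\ge T_0$. Let $m(t)$ be the largest $\|x^k(t)\|$ among the supercritical viruses. On an interval $[t_0,t]\subset[T_0,\infty)$ on which $m\le\nu/2$, we have $\|z-\one\|\le\nu$. Lemma~\ref{lem:harnack} then gives $m(t)\ge\kappa m(t_0)$. Consequently
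\begin{equation}\label{eq:present}
m(t)\ge\eta_0:=\kappa\min\big(\nu/2,\;2^{-b}e^{-2\Lambda T_0}\big)\qquad(t\ge T_0).
\end{equation}

\medskip\noindent\emph{Step 3: one virus nearly alone.} Consider virus~1 alone, on the parameter interval $\{\rho_1\ge\gamma\}$, started from $\kappa\eta_0\one$ or from $\one$. Apply Lemma~\ref{lem:harnack} and the argument of Step~2 to these two solutions. From time $2$ on, their logarithms stay in a compact cube in $(-\infty,0)^n$ of polynomial side, and have speed at most $M$. So Theorem~\ref{thm:general} applies to each of them, and both have limit $\bar x^1(\theta)$.

Discard a further set of measure $2\gamma$. By comparison, there is then $T_1$ such that every single-virus solution starting above $\kappa\eta_0\one$ is within $\varepsilon_1$ of $\bar x^1(\theta)$ at time $T_1$. Do the same for virus~2, with the same $T_1$.

Let $\eta_1=\min(\eta_0/2,\;\varepsilon_1e^{-4\Lambda T_1})$. We claim that in the bivirus system
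\begin{equation}\label{eq:alone}
\|x^2\|\le\eta_1\text{ on }[t-T_1,t]\subset[T_0,\infty)\quad\Longrightarrow\quad\|x^1(t)-\bar x^1(\theta)\|\le2\varepsilon_1 .
\end{equation}
Indeed, \eqref{eq:present} shows that virus~1 is supercritical and that $x^1(t-T_1)\ge\kappa\eta_0\one$. The single-virus vector field has Lipschitz constant at most $4\Lambda$, and virus~2 changes it by at most $\Lambda\eta_1$. Gronwall's inequality gives \eqref{eq:alone}.

If moreover $x^2\to0$, then $x^1\to\bar x^1(\theta)$, because the limit set of $x^1$ is a compact invariant set of the single-virus system that avoids $0$. The same statements hold with the viruses exchanged. With \eqref{eq:subcritical}, they settle the case of one subcritical virus. Assume from now on that both are supercritical.

\medskip\noindent\emph{Step 4: a level of no return.} Let $\eta_2=\kappa\eta_1e^{-2\Lambda T_1}$, and suppose that $\|x^2(t_1)\|<\eta_2$ for some $t_1\ge T_0$. Since $\|x^2(T_0)\|>\eta_1$, there is a last time $t_0\in(T_0,t_1)$ at which $\|x^2\|=\eta_1$. The bound on the decay rate gives
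\[
t_1>t_0+T_1,\qquad \|x^2(t_0+T_1)\|\ge\eta_2/\kappa .
\]
By \eqref{eq:alone}, $z$ is within $\nu$ of $\one-\bar x^1(\theta)$ from time $t_0+T_1$ for as long as $\|x^2\|\le\eta_1$. If $\lambda_2\ge\gamma$, Lemma~\ref{lem:harnack} would give $\|x^2(t_1)\|\ge\eta_2$, which is false. Hence $\lambda_2\le-\gamma$. For as long as $\|x^2\|\le\eta_1$ after $t_1$, the same lemma gives
\[
\|x^2(t)\|\le\kappa^{-1}\eta_2\,e^{-\gamma(t-t_1)/2}<\eta_1 .
\]
This bound therefore holds for all $t\ge t_1$. So virus~1 wins, and the solution is within $\varepsilon$ of its limit from time $t_1$ on. The case $\|x^1(t_1)\|<\eta_2$ is symmetric.

\medskip\noindent\emph{Step 5: both viruses stay present.} Put
\[
H=\log\frac1{\kappa\eta_2},\qquad h=\frac{\gamma\varepsilon}{8n},\qquad T_2=\frac{4nH}{\gamma}\log\Big(1+\frac Mh\Big).
\]
It remains to treat the $\theta$ for which both norms are at least $\eta_2$ throughout $[T_0,T_0+T_2]$. During this period the coordinates \eqref{eq:log} lie in a fixed cube of side $H$. By Lemma~\ref{lem:slow}, outside a set of measure $\gamma$, their speed is at most $h$ at some time in the period.

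Apply Lemma~\ref{lem:trap} and return to the order coordinates $(x^1,-x^2)$, which always lie in a cube of side $1$. The estimate \eqref{eq:width} in these coordinates shows that, outside a further set of measure $2h+4nh/\varepsilon\le\gamma$, the trajectory after time $T_0+T_2$ has diameter at most $\varepsilon$.

We have shown in particular that the $\theta$ whose limit set has diameter greater than $\varepsilon$ form a set of measure $O(\gamma)$. As $\gamma$ and $\varepsilon$ are arbitrary, the solution converges for almost every $\theta$. The time bound follows.

Finally, \eqref{eq:present}, Step~4 and Lemma~\ref{lem:harnack} show that every nonzero entry of the limit is at least $\kappa\eta_2$. Running the argument once more with $\varepsilon=1/e$ makes this bound independent of $\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:algorithm}}

Apply Theorem~\ref{thm:time} with $\gamma=\sigma/8$ and $\varepsilon=\sigma/(200\Lambda^2)$, and round the time bound up to an even integer $T$. The algorithm computes a state $\hat x$ with
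\begin{equation}\label{eq:sandwich}
x(T,-\sigma/4)\preceq\hat x\preceq x(T,\sigma/4),
\end{equation}
and names the virus $k$ with the larger $\|\hat x^k\|$.

To see that this is correct, suppose that virus~1 wins. Then $\rho_1(-\sigma)>0$, so $\rho_1(\theta)\ge\sigma/2$ for $\theta\ge-\sigma/2$. Apply Lemma~\ref{lem:harnack} to the constant solution $(\bar x^1(\theta),0)$, with $\bar z=\one$. It gives $\|\bar x^1(\theta)\|\ge\sigma/(50\Lambda^2)=4\varepsilon$. Some $\theta\in[-\sigma/2,-\sigma/4]$ is not exceptional in Theorem~\ref{thm:time}. Since $\hat x\succeq x(T,\theta)$, we get $\|\hat x^1\|\ge3\varepsilon$ and $\|\hat x^2\|\le\varepsilon$. The case of virus~2 is symmetric.

We obtain \eqref{eq:sandwich} by absorbing rounding errors into $\theta$. In the coordinates \eqref{eq:log}, the row of the Jacobian belonging to $x_i^k$ has sum
\[
(x_i^{3-k}-x_i^k)\,(B^kx^k)_i/x_i^k\ge-\Lambda .
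\]
Using \eqref{eq:variational} on the time interval $[1,2]$, we get
\[
\partial_\theta y(2,\theta)\ge\frac{1-e^{-\Lambda}}{\Lambda}\one\ge\frac{\one}{2\Lambda}
\]
from any physical initial state with both viruses present. Now iterate the time-$2$ map for $\theta=0$. After each iteration, round every entry down, changing its logarithm by at most $\sigma/(8\Lambda)$. The rounded state is physical, and lies between the images of the previous state under the time-$2$ maps for $\theta=\pm\sigma/4$. Induction gives \eqref{eq:sandwich}.

Store $x^k$ as $2^{-j_k}u^k$, with $j_k$ a nonnegative integer and $\frac12\le\|u^k\|\le1$. Then $j_k=O(b+\Lambda T)$, so $j_k$ has polynomially many bits. The equations for $u$ are quadratic, and Taylor's method with $O(\Lambda)$ substeps computes one iteration to absolute accuracy $2^{-q}$ in time polynomial in $L$ and $q$. By Lemma~\ref{lem:harnack}, the entries of the new $u^k$ are at least $\kappa e^{-4\Lambda}/2$. So a value of $q$ polynomial in $L$ gives the required relative accuracy. There are $T/2$ iterations, and only the current state and a counter are stored. \qed

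\section{Simulating computation: proof of Theorem~\ref{thm:hard}}\label{app:B}

Membership in PSPACE is given by Theorem~\ref{thm:algorithm}. For hardness we build a majority gate, then a clock, and then a clocked circuit. The clock is a ring carrying two fronts, which travel at the same speed by symmetry. This is the mechanism behind the long transients in \cite{HK}. We control the fronts by trading errors for time shifts, following the idea of Fife and McLeod \cite{FM}.

In this appendix, vector inequalities, the vector $\one$ and Jacobians refer to the order coordinates. The positive constants $c,C$ do not depend on the instance, and may change from line to line. A \emph{disturbance} is an additive term in the differential equations. All solutions considered are physical.

\subsection{A gate}

A node with \emph{speed} $r$ and \emph{forces} $(\alpha,\beta)$ obeys
\[
\dot x^1=r(-x^1+z\alpha),\qquad \dot x^2=r(-x^2+z\beta),\qquad z=1-x^1-x^2 .
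\]
For constant forces its steady state is $(\alpha,\beta)/(1+\alpha+\beta)$. Its Jacobian in its own state is
\begin{equation}\label{eq:node}
r\begin{bmatrix}-1-\alpha&\alpha\\ \beta&-1-\beta\end{bmatrix}.
\end{equation}
The row sums are $-r$, so the node contracts at rate $r$ in the maximum norm.

A \emph{signal} is a nonnegative pair $u=(u^1,u^2)$, and we put $[u]=u^1-u^2$. A \emph{cell} with input $u$ consists of two nodes of speed $r$, with forces $(2u^1,4u^2)$ and $(4u^1,2u^2)$. Its output consists of $x^1$ at the first node and $x^2$ at the second. In steady state the output is
\[
S(u)=\Big(\frac{2u^1}{1+2u^1+4u^2},\;\frac{2u^2}{1+4u^1+2u^2}\Big),
\]
which is a Leslie--Gower competition map \cite{LG}.

A \emph{gate} with input $u$ consists of a head node, with speed $1$, forces $2u$ and state $a$, followed by $K$ cells in series. The first cell has input $a$. The output $o$ of the last cell is the output of the gate. We write the gate equations as $\dot\xi=G(\xi,u)$. They are invariant under the \emph{mirror} map, which exchanges the two viruses and the two nodes of each cell. The head satisfies
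\begin{equation}\label{eq:head}
\tfrac{d}{dt}[a]=-[a]+2z[u].
\end{equation}

Call a gate \emph{admissible} if its input, its head state and its cell outputs have entries at most $0.6$, and $z\ge0.2$ at all its nodes. As long as the bound on the input holds, admissibility is preserved, even under small disturbances. This follows from $-0.6+0.4\cdot1.2<0$ and $1-0.2\cdot4.6>0$.

For the input $(\frac12,0)$, the gate has the \emph{pure high} steady state. In it $a=(\frac12,0)$ and every cell is in the state $P=\big((\frac12,0),(\frac23,0)\big)$, with output $(\frac12,0)$. Given $K_1<K$ and $\varepsilon_0\le0.01$, call a gate \emph{high} if cells $K_1,\dots,K$ are within $\varepsilon_0/2$ of $P$, and \emph{nearly high} if they are within $\varepsilon_0$. A high gate has $[o]\ge0.49$. The mirror notions are \emph{pure low}, \emph{low} and \emph{nearly low}. Every statement below has a mirror version.

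\begin{lemma}\label{lem:gate}
Let $\eta=10^{-5}$. One can choose $\varepsilon_0$, integers $K_1,K,r$, and constants $\tau_0,d_0>0$ so that the following hold. Items 1 and 2 concern admissible gates with disturbance at most $d_0$.
\begin{enumerate}
\item If $[a]\ge\eta$ on $[t-\eta,t]$, the gate is high at time $t$.
\item If $[u]\ge0.1$ on $[t-\tau_0,t]$, the gate is high at time $t$. The same holds if $[u]\ge0.1$ on $[0,t]$ and the gate starts within $d_0$ of the pure high state.
\item There is $v\gg0$, whose two output entries are at most $\frac12$, such that $\partial_\xi G\,v+\partial_uG\,\one\le-cv$ at every nearly high state and for every input.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the input of a cell the weights $(8,1)$, and its two nodes the weights $(6,3)$ and $(5,\frac34)$. At the state $P$ with input $(\frac12,0)$, the linearized equations map these weights to $r$ times
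\[
\Big(-12+3+8,\;\;-3+2,\;\;-15+\tfrac32+\tfrac{32}3,\;\;-\tfrac34+\tfrac23\Big).
\]
All four entries are negative. Choose $\varepsilon_0$ so that they stay negative when the cell and its input move by at most $\varepsilon_0$. Note that the output weights $(6,\frac34)$ are $\frac34$ times the input weights.

Next, $S^j(u)\to(\frac12,0)$ uniformly on $\{u\in[0,0.6]^2:[u]\ge\eta\}$. To see this, put $\varrho=u^2/u^1\le1-\eta$. One application of $S$ multiplies $\varrho$ by $1-2[u]/(1+4u^1+2u^2)$, and the new first entry is at least $\min(u^1,\frac16)$. So $[u]\ge\eta^2$ along the orbit, and $\varrho\to0$ geometrically. The identity $1/S(u)^1=1+1/(2u^1)+2\varrho$ completes the argument. Choose $K_1$ so that, for constant $a$ in this set, the steady states of all cells from the $K_1$-th on are within $\varepsilon_0/4$ of $P$.

For Item 3, give both head coordinates the weight $3$. For $j\le K_1$, give all coordinates of cell $j$ the weight $3\cdot5^j$. By \eqref{eq:node} and $z\le1$, the corresponding rows of $\partial_\xi G\,v+\partial_uG\,\one$ are at most $-1$. For $j\ge1$, give cell $K_1+j$ the weights $3\cdot5^{K_1}(\frac34)^{j-1}(6,3,5,\frac34)$. Its rows are negative by the first paragraph. Choose $K$ so that the last output weights are at most $\frac12$. None of these choices depends on $r$.

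The cells form a finite cascade of contractions of rate $r$, and $a$ moves at bounded speed. Let $D(t)$ be the distance of the cells from their steady state for the current value $a(t)$. Then
\[
D(t)\le C\big(e^{-r(t-t_0)/2}D(t_0)+1/r+d_0\big),
\]
with $C$ independent of $r$. Taking $r$ large and $d_0$ small gives Item~1.

If $[u]\ge0.1$, then \eqref{eq:head} gives $\frac d{dt}[a]\ge0.04-2d_0-[a]$. So $[a]$ exceeds $\eta$ after a bounded time and stays above it, and Item~1 applies. For a start near the pure high state we have $[a]\ge\eta$ throughout and $D(0)\le Cd_0$. This proves Item~2.
\end{proof}

The gate is now fixed. Gates are \emph{in series} if the input of each is a constant signal plus a multiple, between $0$ and $1$, of the preceding output.

\begin{lemma}\label{lem:series}
Consider two solutions for gates $1,\dots,j$ in series on $[t_0,t]$. Suppose that their inputs to gate~$1$ are bounded by $1$ and differ by at most $\iota$, and that their disturbances differ by at most $d$. Let $\Delta_i$ be the norm of their difference at gate $i$. Then
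\begin{equation}\label{eq:local}
\Delta_j(t)\le Ce^{C(t-t_0)}\Big(\max_i2^{i-j}\Delta_i(t_0)+2^{-j}\iota+d\Big).
\end{equation}
If all these gates are nearly high in both solutions throughout $[t_0,t]$, then
\begin{equation}\label{eq:contract}
\Delta_j(t)\le C\Big(e^{-c(t-t_0)}\max_i\Delta_i(t_0)+2^{-j}\iota+d\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Gronwall's inequality in a weighted maximum norm. For the second, note that the nearly high states form a convex set. So the difference solves a linear system whose matrix is Metzler and satisfies the inequality of Lemma~\ref{lem:gate}(3). Put
\[
E_i(t)=C\Big(e^{-c(t-t_0)}\max_l\Delta_l(t_0)+d\Big)+2^{1-i}\iota .
\]
Since $E_1\ge\iota$ and $E_i\ge E_{i-1}/2$, the vectors $E_i(t)v$ form a supersolution when $C$ is large. They therefore bound the absolute value of the difference.
\end{proof}

\subsection{A traveling front}

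Consider the infinite chain of gates, indexed by $k\in\mathbb Z$, with inputs
\begin{equation}\label{eq:chain}
u_k=\tfrac13\big(o_{k-1}+(\tfrac12,\tfrac12)\big).
\end{equation}
By Lemma~\ref{lem:gate}(2), the steady-state map $o_{k-1}\mapsto o_k$ sends the set of signals within $\varepsilon_0/2$ of $(\frac12,0)$ into itself. Brouwer's theorem gives a high steady state $\xi^+$ common to all gates. Let $\xi^-$ be its mirror image. Steady states are monotone in the input, so $\xi^-\le\xi^+$. In both states all infection levels are positive.

Let $U(t)$ be the undisturbed solution with $U_k(0)=\xi^+$ for $k\le0$ and $U_k(0)=\xi^-$ for $k>0$. Since $\dot U(0)\ge0$, it is nondecreasing in $t$, and $\xi^-\le U_k\le\xi^+$.

\begin{lemma}\label{lem:front}
There are times $0<t_1<t_2<\cdots$, with $0.01\le t_{k+1}-t_k\le C$, such that $U_k$ is low up to time $t_k$ and high from time $t_k+0.001$ on. Let $\pi(t)=\#\{k\ge1:t_k\le t\}$.
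\begin{enumerate}
\item $U_k(t)$ is within $Ce^{-c|k-\pi(t)|}$ of $\xi^+$ if $k\le\pi(t)$, and of $\xi^-$ if $k>\pi(t)$.
\item For each $R$ there is $c_R>0$ such that $\dot U_k(t)\ge c_R\one$ whenever $|k-\pi(t)|\le R$ and $t$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[u_k]\le-0.1$ up to a time $t'$ and $[u_k]\ge0.1$ from time $t'+0.001$ on. This holds for $k=1$ with $t'=0$, if we regard the gates $k\ge1$ as resting at $\xi^-$ at negative times. By \eqref{eq:head}, $[a_k]\le-0.04$ up to time $t'$. Since $|\frac d{dt}[a_k]|\le2$, we have $[a_k]\le-0.02$ up to time $t'+0.01$. From time $t'+0.001$ on, $\frac d{dt}[a_k]\ge0.04-[a_k]$. Thus $[a_k]$ reaches $-\eta$ at a time $t_k\in[t'+0.01,t'+C]$, and exceeds $\eta$ from time $t_k+60\eta$ on. Lemma~\ref{lem:gate}(1) gives the assertion for gate $k$. The hypothesis then holds for gate $k+1$ with $t'=t_k$.

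For Item 1, use \eqref{eq:contract} to compare $U$ with the constant solutions $\xi^\pm$. If $k>\pi(t)$, the gates $\pi(t)+1,\dots,k$ start at $\xi^-$ and are low on $[0,t]$. If $1\le k\le\pi(t)$, all gates up to $k$ are high from time $t_k+0.001$ on, and $t-t_k\ge0.01(\pi(t)-k)$. The gates $k\le0$ remain at $\xi^+$.

For Item 2, take $R$ to be an integer and let $j=\pi(t)-R-200$. Then $j<k$, and $t-t_j$ lies between $2$ and a constant depending on $R$. Each output coordinate of gate $j$ increases by at least $0.4$ during $[t_j,t_j+0.001]$, so each has derivative at least $1$ at some instant of that interval. Now $\dot U\ge0$ solves the variational equation. Its matrix is Metzler and has a bounded diagonal. Its entries along transmission edges are bounded below, because $z\ge0.2$. Every coordinate of gate $k$ is reached from an output coordinate of gate $j$ by a path of such edges, of length bounded in terms of $R$. Integrating along this path gives the claim.
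\end{proof}

\begin{lemma}\label{lem:shift}
There are $T_*,C_*,\mu_*,t_*>0$ with the following property. If $X$ is an undisturbed solution of the chain, $t\ge t_*$ and $0<\mu\le\mu_*$, then
\begin{align*}
X(0)\le U(t)+\mu\one\quad&\Longrightarrow\quad X(T_*)\le U(t+T_*+C_*\mu)+\tfrac12\mu\one,\\
X(0)\ge U(t)-\mu\one\quad&\Longrightarrow\quad X(T_*)\ge U(t+T_*-C_*\mu)-\tfrac12\mu\one .
\end{align*}
\end{lemma}

\begin{proof}
Let $Y$ be the solution from $U(t)+\mu\one$, which is a physical state for small $\mu$. Then $X\le Y$. By \eqref{eq:local}, $Y$ stays within $A\mu$ of $U(t+\cdot)$ on $[0,T_*]$, where $A=Ce^{CT_*}$.

With the constants of \eqref{eq:contract}, choose $T_*$ so that $Ce^{-cT_*}\le\frac14$, and then $j$ so that $C2^{-j}A\le\frac14$. Next choose $R$ so that, whenever $|k-\pi(t)|>R$, the gates $k-j+1,\dots,k$ of $U$ are all high or all low throughout $[t,t+T_*]$. For small $\mu_*$, the same gates of $Y$ are nearly so. For these $k$, \eqref{eq:contract} gives $Y_k(T_*)\le U_k(t+T_*)+\frac12\mu\one$, which suffices since $U$ is nondecreasing.

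For the other $k$, Lemma~\ref{lem:front}(2) bounds $\dot U_k$ below on $[t+T_*-1,t+T_*+1]$. Hence $U_k(t+T_*)+A\mu\one\le U_k(t+T_*+C_*\mu)$, if $C_*$ and $t_*$ are large and $C_*\mu_*\le1$. The second implication is proved in the same way.
\end{proof}

\subsection{A clock that runs for an exponentially long time}

\begin{lemma}\label{lem:clock}
For any $C_1,c_1>0$ there is $c_2>0$ such that the following holds for all sufficiently small $\mu_0$ and all sufficiently large $m$. Consider a ring of $2m$ gates with inputs \eqref{eq:chain}. Let it start within $\mu_0$ of $\xi^+$ at the gates $-m<k\le0$, and of $\xi^-$ at the gates $0<k\le m$. Suppose that, up to some time $t'\le e^{c_2m}$, the disturbance at time $t$ is at most $C_1(\mu_0e^{-c_1t}+e^{-c_1m})$. Then for $t\le t'$,
\begin{align*}
[o_k]&\ge0.45&&\text{if }(\pi(t)-k)\bmod 2m\in[200,\,m-200],\\
[o_k]&\le-0.45&&\text{if }(\pi(t)-k)\bmod 2m\in[m+200,\,2m-200].
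\end{align*}
\end{lemma}

\begin{proof}
Extend the solution periodically to a solution $X$ on $\mathbb Z$. Let $X'_k$ be the mirror image of $X_{k+m}$. Then $X'$ satisfies the same hypotheses as $X$. Say that $\mathcal P(t,\tau,\mu)$ holds if
\begin{equation}\label{eq:P}
U_k(t-\tau)-\mu\one\le X_k(t)\le U_k(t+\tau)+\mu\one\qquad\text{for }|k-\pi(t)|\le m/2,
\end{equation}
and the same is true of $X'$. By \eqref{eq:local}, $\mathcal P(t,0,C(\mu_0+e^{-cm}))$ holds for $t\le t_*+1$.

Suppose that $\mathcal P(t,\tau,\mu)$ holds with $t\ge t_*+1$, $\tau\le1$ and $\mu\le\mu_*/2$. If $m/2<|k-\pi(t)|\le3m/4$, then $X_k$ is the mirror image of a gate of $X'$ at distance between $m/4$ and $m/2$ from $\pi(t)$, on the opposite side. By Lemma~\ref{lem:front}(1), \eqref{eq:P} therefore extends to $|k-\pi(t)|\le3m/4$, with $\mu$ replaced by $\mu+Ce^{-cm}$.

Replace $X(t)$ by $U(t)$ outside this larger window, and run the undisturbed chain for time $T_*$. Lemma~\ref{lem:shift} applies to this modified solution. By \eqref{eq:local}, it differs from $X$ by at most $C(\mu_0e^{-c_1t}+e^{-cm})$ at the gates within $m/2$ of the front. The same argument applies to $X'$. Thus $\mathcal P(t+T_*,\tau',\mu')$ holds with
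\[
\tau'=\tau+C_*(\mu+Ce^{-cm}),\qquad \mu'=\tfrac12\mu+C(\mu_0e^{-c_1t}+e^{-cm}).
\]
After $i$ such steps, $\mu\le C(\mu_0+e^{-cm})$ and $\tau\le C(\mu_0+ie^{-cm})$. For small $\mu_0$ and large $m$, the induction therefore continues for $e^{cm/2}$ steps, or until time $t'$.

Between the sampling times, comparison and \eqref{eq:local} give $\mathcal P(t,1,C(\mu_0+e^{-cm}))$. This error can be made less than $0.02$. Finally, $U_k(t-1)$ is high if $k\le\pi(t)-200$, and $U_k(t+1)$ is low if $k\ge\pi(t)+200$. Applying this to $X$ and $X'$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard} and Corollary~\ref{cor:slow}}

We reduce from the following problem. One is given a Boolean circuit $f:\{0,1\}^\ell\to\{0,1\}^\ell$ and a starting word. Two bits, called \emph{accept} and \emph{reject}, are initially zero. Within $2^\ell$ iterations of $f$, exactly one of them becomes $1$, and the task is to say which. This is PSPACE-hard, since $f$ can be the transition function of a Turing machine with polynomially bounded tape. By storing every bit together with its negation, we may assume that the circuit uses only two-input AND and OR gates \cite{Gold}. Let $m$ be a sufficiently large constant multiple of $\ell$ plus the circuit size, divisible by $4$.

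\medskip\noindent\emph{Digital behavior.} We write $\Maj(o,o',o'')$ for a gate whose input is the average of three outputs. An output \emph{reads} $1$ if $[o]\ge0.45$, and reads $0$ if $[o]\le-0.45$. If two of the three read $1$, then $[u]\ge(0.9-0.6)/3=0.1$. So, by Lemma~\ref{lem:gate}(2), a gate is high whenever a majority of its inputs have read $1$ at every instant of the last $\tau_0$ time units. For a gate started near the pure high state, it is enough that they have done so since time $0$.

A high gate has $[o]\ge0.49>0.45$. By considering the first time of failure, one sees that this rule also applies to gates that sustain their readings through feedback.

\medskip\noindent\emph{The network.} It consists of the following gates.
\begin{enumerate}
\item Two \emph{flags} $\mathsf F_0$ and $\mathsf F_1$, whose inputs are given below. Each feeds a line of $m$ gates of the form $\Maj(o,o,o)$. The ends of the lines are $\mathsf L_0$ and $\mathsf L_1$. They serve as the constants $0$ and $1$. We write $o\wedge o'$ for $\Maj(o,o',\mathsf L_0)$ and $o\vee o'$ for $\Maj(o,o',\mathsf L_1)$.
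\item A ring $\mathsf C_k=\Maj(\mathsf C_{k-1},\mathsf L_0,\mathsf L_1)$, with $k$ taken modulo $2m$. Put $\mathsf T_i=\mathsf C_{im/4}$. For $i=1,3,5$ there are gates $\mathsf P_i=\mathsf T_i\wedge\mathsf T_{i-3}$ and $\mathsf N_i=\mathsf T_{i+1}\vee\mathsf T_{i+4}$.
\item Two registers $\mathsf X$ and $\mathsf Y$ made of latches, and a copy of the circuit with input $\mathsf X$. A latch with phase $i$ and data $o$ is
\[
\mathsf Q=\Maj(\mathsf Q,\;\mathsf P_i\wedge o,\;\mathsf N_i\vee o).
\]
The register $\mathsf Y$ has phase $1$ and data $f(\mathsf X)$. The register $\mathsf X$ has phase $5$ and data $\mathsf Y$.
\item Let $\mathsf A$ be the accept bit of $\mathsf Y$, and let $\mathsf R$ be its negated reject bit. Then
\[
\mathsf F_0=\Maj(\mathsf F_0,\;\mathsf F_1,\;\mathsf P_3\wedge\mathsf A),\qquad
\mathsf F_1=\Maj(\mathsf F_0,\;\mathsf F_1,\;\mathsf N_3\vee\mathsf R).
\]
\end{enumerate}

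The ring starts as in Lemma~\ref{lem:clock}, at fixed rational states within $\mu_0/2$ of $\xi^\pm$. All other gates start in pure states. The flag $\mathsf F_0$, its line, the $\mathsf P_i$ and the gates $\mathsf P_i\wedge o$ start low. The flag $\mathsf F_1$, its line, the $\mathsf N_i$ and the gates $\mathsf N_i\vee o$ start high. Both registers hold the starting word, and the circuit holds the corresponding values. The constant $\mu_0\le d_0$ is fixed below, and the radius in the theorem is $\mu=\mu_0/2$.

This is a bivirus network with $n=O(m)$ nodes, recovery rates $1$ and $r$, and row sums at most $4r$. Put $\sigma=2^{-m}$ and add $\sigma$ to every entry of $B^1$ and $B^2$. The instance has the first property in Theorem~\ref{thm:hard}, and it is constructed in polynomial time. Now perturb the rates and the initial state in any way allowed by the second property. This covers every $|\theta|\le\sigma$. The vector field and its Jacobian differ from those of the gate network by at most $Cn2^{-m}$ in the maximum norm and its operator norm. We treat this difference as a disturbance. All gates remain admissible.

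\medskip\noindent\emph{The constants and the clock.} Suppose that $\mathsf F_0$ reads $0$ and $\mathsf F_1$ reads $1$ on $[0,t']$. Then the two lines are low and high, respectively, on that interval. By \eqref{eq:contract}, the $j$-th gate of each line is within $C(\mu_0e^{-ct}+2^{-j}+n2^{-m})$ of its pure state.

Let $\tau_1$ be a constant. By \eqref{eq:local}, up to time $t'+\tau_1$ the outputs $\mathsf L_0$ and $\mathsf L_1$ are within $C(\mu_0e^{-ct}+e^{-cm})$ of $(0,\frac12)$ and $(\frac12,0)$, whatever the flags do after $t'$. Here $C$ depends on $\tau_1$. So for small $\mu_0$ and large $m$, they read $0$ and $1$, and Lemma~\ref{lem:clock} applies, up to time $\min(t'+\tau_1,e^{c_2m})$. The value of $\tau_1$ used below depends only on $\tau_0$ and the front $U$, so it can be fixed before $\mu_0$.

\medskip\noindent\emph{The computation.} Say that the system is in phase $i$ when $(4\pi(t)/m)\bmod8$ lies in $[i,i+1)$. Each phase lasts between $cm$ and $Cm$ time units. By Lemma~\ref{lem:clock}, $\mathsf P_i$ reads $1$ in phase $i$ and $0$ outside it, and $\mathsf N_i$ does the opposite. The only exceptions are transition periods of bounded length at the two ends of phase~$i$.

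Outside its phase and these periods, the second and third inputs of a latch read $0$ and $1$, so the latch keeps its value. During its phase, if the data are steady, both inputs take the value of the data, and so does the latch. During the closing transition period, one of the two still agrees with the data, so the new value is kept.

For large $m$, each phase is longer than the transition periods plus the time the circuit needs to settle. Each cycle of eight phases therefore performs $\mathsf Y\leftarrow f(\mathsf X)$ and then $\mathsf X\leftarrow\mathsf Y$. The whole computation takes time at most $Cm2^\ell<e^{c_2m}$.

Let $t'$ be the start of the transition into phase $3$ in the cycle in which the iteration halts. Up to time $t'$, and as long as the flags keep their values, their third inputs read $0$ and $1$ respectively. These readings in turn sustain the flags. So the flags keep their values on $[0,t']$, and the description above is valid up to time $t'+\tau_1$.

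\medskip\noindent\emph{The outcome.} Suppose that the iteration accepts. Then $\mathsf N_3\vee\mathsf R$ continues to read $1$, and so does $\mathsf F_1$. Within a bounded time $\mathsf P_3\wedge\mathsf A$ reads $1$, and then $\mathsf F_0$ does too. Choose $\tau_1$ so that by time $t'+\tau_1$ both flags have read $1$ for at least $\tau_0$ time units. From then on the flags sustain each other, regardless of all other gates.

Both lines now become high. So, in turn, do the ring, the gates $\mathsf P_i$ and $\mathsf N_i$, the gates $\mathsf P_i\wedge o$ and $\mathsf N_i\vee o$, the latches and the circuit. From some time on, every gate is high.

Let $\mathbf v$ consist of one copy of $v$ for each gate. On the convex set of states in which every gate is nearly high, Lemma~\ref{lem:gate}(3) shows that the Jacobian $J$ of the perturbed network satisfies $J\mathbf v\le-\frac c2\mathbf v$ for large $m$. Since $J$ is Metzler, any two solutions that stay in this set approach each other exponentially.

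Compare our solution with the one that starts with every gate pure high. In the latter, $x^2\equiv0$ and every gate stays high, so it converges to the endemic equilibrium of virus~1. Hence virus~1 wins. If the iteration rejects, the mirror argument shows that virus~2 wins. This proves Theorem~\ref{thm:hard}.

For Corollary~\ref{cor:slow}, let $f$ be a binary counter that accepts when it overflows. It has a circuit of size $O(\ell)$, so $n=O(\ell)$. The flag $\mathsf F_0$ reads $0$ for a time at least $c2^\ell$, during which its output has $o^2\ge0.45$. In the limit, virus~2 is absent. \qed

\begin{thebibliography}{99}

\bibitem{AY} B.~D.~O. Anderson and M.~Ye, \emph{Equilibria analysis of a networked bivirus epidemic model using Poincar\'e--Hopf and manifold theory}, SIAM J. Appl. Dyn. Syst., 22 (2023); arXiv:2210.11044.

\bibitem{BC} P.~B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins University Press, 1981.

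\bibitem{Doshi} V.~Doshi, S.~Mallick, and D.~Y. Eun, \emph{Competing epidemics on graphs -- global convergence and coexistence}, arXiv:2104.10872, 2021.

\bibitem{EHS} G.~A. Enciso, M.~W. Hirsch, and H.~L. Smith, \emph{Prevalent behavior of strongly order preserving semiflows}, J. Dynam. Differential Equations, 20 (2008).

\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal., 65 (1977).

\bibitem{Gold} L.~M. Goldschlager, \emph{The monotone and planar circuit value problems are log space complete for P}, SIGACT News, 9 (1977).

\bibitem{Hirsch} M.~W. Hirsch, \emph{Systems of differential equations that are competitive or cooperative II: Convergence almost everywhere}, SIAM J. Math. Anal., 16 (1985).

\bibitem{HK} Y.~Horikawa and H.~Kitajima, \emph{Duration of transient oscillations in ring networks of unidirectionally coupled neurons}, Phys. D, 238 (2009).

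\bibitem{ICN} R.~Ibsen-Jensen, K.~Chatterjee, and M.~A. Nowak, \emph{Computational complexity of ecological and evolutionary spatial dynamics}, Proc. Natl. Acad. Sci. USA, 112 (2015).

\bibitem{Janson} A.~Janson, S.~Gracy, P.~E. Par\'e, H.~Sandberg, and K.~H. Johansson, \emph{Competitive networked bi-virus spread: Existence of coexistence equilibria}, Math. Biosci., 377 (2024), 109286.

\bibitem{LY} A.~Lajmanovich and J.~A. Yorke, \emph{A deterministic model for gonorrhea in a nonhomogeneous population}, Math. Biosci., 28 (1976).

\bibitem{LG} P.~H. Leslie and J.~C. Gower, \emph{The properties of a stochastic model for two competing species}, Biometrika, 45 (1958).

\bibitem{Liu} J.~Liu, P.~E. Par\'e, A.~Nedi\'c, C.~Y. Tang, C.~L. Beck, and T.~Ba\c{s}ar, \emph{Analysis and control of a continuous-time bi-virus model}, IEEE Trans. Automat. Control, 64 (2019).

\bibitem{Prakash} B.~A. Prakash, A.~Beutel, R.~Rosenfeld, and C.~Faloutsos, \emph{Winner takes all: Competing viruses or ideas on fair-play networks}, in Proc. 21st International Conference on World Wide Web, 2012.

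\bibitem{SS} F.~D. Sahneh and C.~Scoglio, \emph{Competitive epidemic spreading over arbitrary multilayer networks}, Phys. Rev. E, 89 (2014).

\bibitem{SO} J.~\v{S}\'ima and P.~Orponen, \emph{Continuous-time symmetric Hopfield nets are computationally universal}, Neural Comput., 15 (2003).

\bibitem{Smith} H.~L. Smith, \emph{Monotone Dynamical Systems: An Introduction to the Theory of Competitive and Cooperative Systems}, American Mathematical Society, 1995.

\bibitem{ST} D.~A. Spielman and S.-H. Teng, \emph{Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time}, J. ACM, 51 (2004).

\bibitem{Outcomes} M.~Ye, B.~D.~O. Anderson, A.~Janson, S.~Gracy, and K.~H. Johansson, \emph{Competitive epidemic networks with multiple survival-of-the-fittest outcomes}, Systems Control Lett., 193 (2024), 105907.

\bibitem{YAL} M.~Ye, B.~D.~O. Anderson, and J.~Liu, \emph{Convergence and equilibria analysis of a networked bivirus epidemic model}, SIAM J. Control Optim., 60 (2022); arXiv:2111.07507.

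\end{thebibliography}
\end{document}
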